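\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{nonexample}[subsection]{Non-example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lten}{\otimes^{\mathbf{L}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\opname}[1]{\operatorname{\mathsf{#1}}}
\renewcommand{\mod}{\opname{mod}}
\newcommand{\Hom}{\opname{Hom}}
\newcommand{\End}{\opname{End}}
\newcommand{\Ext}{\opname{Ext}}
\newcommand{\RHom}{\opname{RHom}}
\newcommand{\REnd}{\opname{REnd}}
\newcommand{\rad}{\opname{rad}}
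\newcommand{\per}{\opname{per}}

\begin{document}
\title{Universal derived categories and simple-minded objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each integer $m$, we construct one finite-dimensional $\Q$-algebra $A$ of finite global dimension with the following property: up to a semisimple factor, the module category of \emph{every} directed $\overline{\Q}$-algebra $B$ with $m$ simple modules is the heart of a bounded $t$-structure on the derived category of $A\otimes\overline{\Q}$. There is no bound on the dimension of $B$. If $B$ has global dimension at most two, its derived category is a semiorthogonal component. It follows, for instance, that the derived categories of all smooth cubic surfaces over $\overline{\Q}$ embed into that of a single smooth projective variety. The proof encodes arbitrary matrices in exceptional modules over a fixed algebra, and uses spherical twists to complete the resulting exceptional sequences.
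\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The module category of a finite-dimensional algebra is only one of many abelian categories inside its derived category. Keller--Nicol\'as \cite{KN} showed that, for a class of smooth dg algebras, the length hearts with finitely many simples are parametrized by the families of simple-minded objects. For a finite-dimensional algebra, Koenig--Yang \cite{KY} identified each of these hearts with the module category over the endomorphism algebra of a silting object. These bijections leave open which abelian categories actually occur in a given derived category.

There are reasons to expect a combinatorial answer. Silting objects are rigid, so they never move in families. Over a hereditary algebra they are all linked by mutations \cite{AI}. Mutation is not transitive in general: for full exceptional sequences, see Chang--Haiden--Schroll \cite{CHS}, and Nordskova \cite{Nordskova}, who obtains infinitely many orbits on a threefold by applying spherical twists. But an autoequivalence does not change the heart as an abelian category.

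In this paper, we show that the hearts of a single derived category can include all directed algebras with a given number of simples. We write $k=\overline{\Q}$ and, for a $\Q$-algebra $A$, we put $\cd(A)=\cd^b(\mod A\otimes_\Q k)$. An algebra is \emph{directed} if it is given by a finite quiver without oriented cycles and admissible relations.

\begin{theorem}\label{main}
For each $m\geq 1$, there is a finite-dimensional $\Q$-algebra $A$ of finite global dimension, with $A/\rad A\cong\Q^n$, such that the following holds for every directed $k$-algebra $B$ with $m$ simple modules.
\begin{itemize}
\item[1)] There is a bounded $t$-structure on $\cd(A)$ whose heart is equivalent to $\mod(B\times k^{n-m})$.
\item[2)] If $B$ has global dimension at most $2$, the triangulated subcategory of $\cd(A)$ generated by the factor $\mod B$ is equivalent to $\cd^b(\mod B)$. It is generated by the first $m$ terms of a full exceptional sequence of $\cd(A)$.
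\end{itemize}
\end{theorem}

The order of the quantifiers is the point: $A$ does not depend on the numbers of arrows of $B$, nor on its relations, nor on the number field over which they are defined. Already for $m=3$, the algebra $B$ encodes an arbitrary bilinear map. Orlov \cite{Orlov} embeds the derived category of a directed algebra into that of a variety which depends on the algebra. Our statement is closer in spirit to the existence of Higman's universal finitely presented group \cite{Higman}. It does not follow from the usual wildness arguments, which provide fully faithful functors between module categories but control neither the extension groups nor generation. Combined with Orlov's theorem, our construction yields one variety whose derived category contains those of all smooth cubic surfaces over $k$ (Corollary~\ref{variety}).

The proof has four parts. In section~\ref{s:coding}, we make arbitrary matrices over $k$ into pieces of isolated solutions of a fixed system of noncommutative equations. The arithmetic is encoded in the manner familiar from Mn\"ev's theorem \cite{Mnev}. The system is very overdetermined, and we remove the excess by passing to the normal equations of the method of least squares. In section~\ref{s:exceptional}, a finite-dimensional Hodge decomposition shows that all unobstructed sincere modules over a directed algebra are restrictions of exceptional modules over one larger algebra. Here we borrow from Neeman--Ranicki--Schofield \cite{NRS} the idea of spreading a presentation over several layers of a quiver. Induction on $m$ then gives exceptional sequences with prescribed endomorphism algebra (section~\ref{s:sequences}). Such sequences need not extend to full ones, cf.\ \cite{Krah}. In section~\ref{s:completion}, we use the twists of Seidel--Thomas \cite{ST} to produce copies of them which do. The theorem of Keller--Nicol\'as then provides the $t$-structure (section~\ref{s:hearts}).

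The number of simples of $B$ has to be bounded, the ground field has to be countable, and directedness cannot simply be omitted; see the end of section~\ref{s:hearts}. We do not know whether part~2) can be achieved without the hypothesis on the global dimension. Our argument does not give this.

\section{Terminology and notations}

We regard $k$ as a subfield of $\C$. It is stable under complex conjugation, and $X^\dagger$ denotes the conjugate transpose of a matrix $X$. Spaces of matrices carry the hermitian product $\opname{tr}(X^\dagger Y)$.

Modules are finite-dimensional left modules, and paths are composed like maps. Modules over a $\Q$-algebra $\Lambda$ are understood to be modules over $\Lambda\otimes_\Q k$, and we omit the extension of scalars from the notation. A module is \emph{sincere} if every simple module is one of its composition factors. We write $D$ for the duality over the ground field, $\Sigma$ for the shift functor, and $\Hom^*(X,Y)$ for the graded space with components $\Hom(X,\Sigma^pY)$.

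An object $E$ is \emph{exceptional} if $\Hom^*(E,E)=k$. A sequence of exceptional objects $E_1,\dots,E_m$ is an \emph{exceptional sequence} if $\Hom^*(E_j,E_i)=0$ for $j>i$. It is \emph{full} if it generates the ambient triangulated category. The indecomposable projectives over a directed algebra, suitably ordered, form a full exceptional sequence. For mutations of exceptional sequences, we refer to \cite{Bondal}.

We call an object $M$ of $\cd(\Lambda)$ \emph{framed} if there is a primitive idempotent $\eta$ of $\Lambda$ such that the total homology of $\eta M$ is one-dimensional.

\section{Rigid representations from algebraic numbers}\label{s:coding}

A \emph{system} consists of a finite quiver with a distinguished vertex $0$ and a finite family of \emph{relations}. Each relation has a source and a target and is a $\Q$-linear combination of paths between them. Paths of length $0$ and $1$ are allowed. A \emph{solution} is a representation $M$ over $k$ which satisfies the relations and has $M_0=k$ and $M_i\neq 0$ for all $i$. For an arrow or a relation $x$ from $i$ to $j$, put $H_x=\Hom_k(M_i,M_j)$. We have a complex
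\[
\bigoplus_i\End_k(M_i)\xrightarrow{\ d^0\ }\bigoplus_{a\text{ arrow}}H_a\xrightarrow{\ d^1\ }\bigoplus_{r\text{ relation}}H_r ,
\]
where $(d^0g)_a=g_jM_a-M_ag_i$ for $a:i\to j$, and where $d^1$ is defined by $r(M+\eps\delta)=\eps\,(d^1\delta)_r$ with $\eps^2=0$. We write $\chi(M)$ for its Euler characteristic. The solution $M$ is \emph{rigid} if $\ker d^0=k$ and $\ker d^1=\opname{im}d^0$. The second condition means that each deformation of $M$ over $k[\eps]$ becomes constant after a base change congruent to the identity modulo $\eps$.

\begin{proposition}\label{coding}
For each finite quiver $Q$, there is a system such that:
\begin{itemize}
\item[1)] its quiver contains $Q$, and its relations only involve paths of length at most $2$;
\item[2)] each representation of $Q$ over $k$ which is non zero at every vertex extends to a rigid solution $M$ with $\chi(M)=1$.
\end{itemize}
\end{proposition}

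\begin{proof}
We add a vertex $0$ to $Q$ and choose bases in the given representation. We then add vertices, arrows and relations in several steps. Only their values in $M$ will depend on the representation.

In the first three steps, the following conventions are in force. Each arrow $a$, including those of $Q$, comes with an opposite arrow $a^*$, whose value is $M_a^\dagger$. The loops called $h$ and $g$ are their own opposites. We extend $*$ to a $\Q$-linear anti-involution of the path algebra, and with each relation $r$ we also impose $r^*$.

\smallskip
{\em 1st step: Bases.} At each vertex $i\neq0$, including those introduced later, we add arrows $u,b:0\to i$, loops $s,h$, and the relations
\[
hu=0,\qquad hs=s(h+1),\qquad u^*u=1,\qquad ss^*+uu^*=1,\qquad b=u+sb.
\]
If $M_i$ has the basis $v_0,\dots,v_{l-1}$, we put $u(1)=v_0$, $b(1)=\sum v_t$, $hv_t=tv_t$ and $sv_t=v_{t+1}$, where $v_l=0$.

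Consider a deformation over $k[\eps]$. The vectors $v'_t=s^tu(1)$, $0\leq t<l$, form a basis and satisfy $hv'_t=tv'_t$. Since $h-l$ is invertible, we have $sv'_{l-1}=0$. The relations $u^*h=0$ and $u^*u=1$ determine $u^*$. The relation $s^*h=(h+1)s^*$ shows that $s^*v'_0=0$ and that $s^*v'_t$ is a multiple of $v'_{t-1}$ for $t>0$. By $ss^*+uu^*=1$, the factor is $1$. Finally, $b=(1-s)^{-1}u$. Thus, after a base change, all the arrows of this step are constant. Let us call such a deformation \emph{normalized}.

If $\delta$ is a normalized deformation, then so is $a\mapsto(\delta_{a^*})^\dagger$. So if an arrow is constant in all normalized deformations, the same holds for its opposite. Notice also that $M$ is generated by $M_0$, so that its endomorphisms are scalars.

\smallskip
{\em 2nd step: Integer matrices.} Given vertices $i,j\neq 0$, we may add an arrow $p:i\to j$, a loop $g$ at $i$, and the relations
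\[
gh=hg,\qquad hp=pg,\qquad b^*p=b^*.
\]
For any map $\varphi$ between the index sets of the two bases, these are satisfied by $pv_t=v_{\varphi(t)}$ and $gv_t=\varphi(t)v_t$. In a normalized deformation, $g$ is diagonal, say with entries $\varphi(t)+\eps\gamma_t$, and $pv_t=v_{\varphi(t)}+\eps w_t$. The second relation gives $(h-\varphi(t))w_t=\gamma_tv_{\varphi(t)}$. Hence $\gamma_t=0$ and $w_t\in kv_{\varphi(t)}$. The third relation gives $w_t=0$. So $p$ and $g$ are constant.

A matrix $M_i\to M_j$ with positive integer entries can be written as $p_1p_2^*$, where $p_1$ and $p_2$ are arrows of this kind starting at a new vertex: over each position of the matrix, take as many basis vectors as the entry indicates. Any integer matrix is a difference of two such matrices. So, after adding two vertices, we have an element
\[
N=p_1p_2^*-p_3p_4^*
\]
from $i$ to $j$ whose value is an arbitrarily prescribed integer matrix, and all the new arrows are constant in normalized deformations. We call $N$ an \emph{integer element}.

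\smallskip
{\em 3rd step: Arbitrary matrices.} Take one unknown for each entry of each matrix $M_a$, where $a$ is an arrow of $Q$. Impose on it the minimal polynomial of this entry, with denominators cleared. Introduce further unknowns for the powers which occur, and express each product $z=xy$ by the two equations $w=x+y$ and $2z=w^2-x^2-y^2$. We obtain finitely many equations, each an integer linear combination of $1$, the unknowns and their squares. They have a solution $\xi=(\xi_t)$ whose coordinates include the given entries. Since minimal polynomials have simple roots, and each new unknown is determined by earlier ones, $\xi$ has no non constant deformation over $k[\eps]$.

We add a vertex whose basis is indexed by the unknowns, with a loop $x$ of value $\opname{diag}(\xi_t)$, and a vertex whose basis is indexed by the equations. We impose
\[
xh=hx,\qquad N_0b+N_1xb+N_2x^2b=0,\qquad a=N_a\,x\,N'_a\quad\text{for each arrow $a$ of $Q$}.
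\]
Here the $N$'s are new integer elements. The values of $N_0,N_1,N_2$ are chosen so that the second relation expresses our equations. If $t(\alpha,\beta)$ is the unknown attached to the entry $(\alpha,\beta)$ of $M_a$, then $N'_a$ sends $v_\beta$ to $\sum_\alpha v_{t(\alpha,\beta)}$, and $N_a$ sends $v_{t(\alpha,\beta)}$ to $v_\alpha$ and the other basis vectors to zero.

In a normalized deformation, $x$ is diagonal and its entries deform $\xi$. So $x$ is constant, and hence so are the arrows of $Q$. We have obtained a rigid solution $M$ with $M_{a^*}=M_a^\dagger$ for all arrows $a$.

\smallskip
{\em 4th step: Least squares.} We now discard the relations and replace them by new ones. By the Leibniz rule, there are elements $p_{r,a,t}$ and $q_{r,a,t}$ of the path algebra, independent of $M$, such that
\[
(d^1\delta)_r=\sum_{a,t}p_{r,a,t}(M)\,\delta_a\,q_{r,a,t}(M).
\]
We add a loop $\lambda_i$ at each vertex $i\neq0$, without an opposite, and put $\lambda_0=0$. For each old arrow $a:i\to j$, we take the relation
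\[
\sum_{r,t}p_{r,a,t}^*\;r\;q_{r,a,t}^*+\lambda_ja-a\lambda_i .
\]
We extend $M$ by letting the $\lambda_i$ act by zero. This is a solution of the new system. In its Euler characteristic, the relations cancel the old arrows and the $\lambda_i$ cancel the vertices $i\neq0$. So $\chi(M)=1$.

Keep the notations $d^0$, $d^1$ for the old system. A deformation of the new solution is a pair $(\delta,\lambda)$ such that
\[
(d^1)^\dagger d^1\delta+d^0\lambda=0 .
\]
Since $d^1d^0=0$, the two terms are orthogonal, and so both vanish. Thus $\lambda$ is an endomorphism of $M$ which is zero at the vertex $0$, whence $\lambda=0$. By positivity, $d^1\delta=0$, so that $\delta$ lies in the image of $d^0$. Therefore the new solution is rigid.

\smallskip
{\em 5th step: Quadratic relations.} If a path of length at least $3$ occurs in a relation, choose a subpath $a'a$ of length $2$, replace it by a new arrow $c$, and add the relation $c=a'a$. This changes neither rigidity nor $\chi(M)$. After finitely many such operations, 1) holds.
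\end{proof}

\section{Exceptional modules from unobstructed modules}\label{s:exceptional}

The method of least squares changes the relations. We now have to keep the relations of a given algebra $U$ intact, since we need a functor to $U$-modules.

\begin{theorem}\label{rigidify}
For each directed $\Q$-algebra $U$, there are a directed $\Q$-algebra $\Lambda$ and an idempotent $e$ with $e\Lambda e=U$ which have the following property. Each sincere $U$-module $Y$ with $\Ext^p_U(Y,Y)=0$ for all $p\geq2$ is isomorphic to $eE$ for a framed exceptional $\Lambda$-module $E$.
\end{theorem}

\begin{proof}
{\em 1st step: The bar complex.} Choose a basis $\cb$ of $\rad U$ consisting of classes of paths. A \emph{word} is a non empty composable sequence of elements of $\cb$. Since $U$ is directed, there are finitely many words. Put $C^0=\bigoplus_i\End_k(Y_i)$. For $p\geq1$, let $C^p$ be the sum of the spaces $\Hom_k(Y_i,Y_j)$ over all words $w:i\to j$ of length $p$. The reduced bar complex $(C^\bullet,\partial)$ computes $\Ext^*_U(Y,Y)$. For $p\geq 1$, its differential is
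\[
(\partial\mu)_{a_0\cdots a_p}=Y_{a_0}\,\mu_{a_1\cdots a_p}+\sum_{t=1}^{p}(-1)^t\mu_{a_0\cdots(a_{t-1}a_t)\cdots a_p}+(-1)^{p+1}\mu_{a_0\cdots a_{p-1}}Y_{a_p},
\]
where the products are expanded in the basis $\cb$. We choose bases in the $Y_i$. The adjoint $\partial^\dagger$ is then a rational combination of identities and of left and right multiplications by the $Y_a^\dagger$. Put
\[
C^+=C^2\oplus C^4\oplus\cdots,\qquad C^-=C^1\oplus C^3\oplus\cdots .
\]

Let $Q$ be the quiver with the same vertices as $U$ and with arrows $y_a:i\to j$ and $y'_a:j\to i$ for each $a:i\to j$ in $\cb$. Let $(Q',R')$ be the system which Proposition~\ref{coding} associates with $Q$. The representation $y_a\mapsto Y_a$, $y'_a\mapsto Y_a^\dagger$ extends to a rigid solution $M$ with $\chi(M)=1$.

Let $Q''$ be obtained from $Q'$ by adding an arrow $\mu_w$ parallel to each word $w$ of even length. For each word $w$ of odd length, there is an element $\varphi_w$ of $\Q Q''$, independent of $Y$, whose value at $(M,\mu)$ is the component of index $w$ of $(\partial+\partial^\dagger)\mu$, for all $\mu\in C^+$. It is linear in the new arrows and only involves paths of length at most $2$.

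\smallskip
{\em 2nd step: The algebra $\Lambda$ and the module $E$.} Take vertices $(i,l)$, where $i$ is a vertex of $Q''$ and $l\in\{0,1,2\}$. For $l=1,2$, take an arrow $z_l:(i,l-1)\to(i,l)$ for each $i$, and an arrow $c_l:(i,l-1)\to(j,l)$ for each arrow $c:i\to j$ of $Q''$. Let $T_0$ be the product of $U$, placed on the vertices $(i,1)$ with $i$ in $Q$, and of one copy of $\Q$ for each remaining vertex. Let $W$ be the projective $T_0$-bimodule freely generated by the arrows $z_l$, $c_l$, and let $T$ be its tensor algebra. It is a directed algebra.

For a combination $r$ of parallel paths of length at most $2$ in $Q''$, define $\tilde r\in T$ by the substitutions $c'c\mapsto c'_2c_1$, $c\mapsto z_2c_1$ and $1\mapsto z_2z_1$. Let $R$ be the following family of elements of $T$:
\begin{itemize}
\item[a)] $z_2c_1-c_2z_1$, for each arrow $c$ of $Q''$;
\item[b)] $\tilde r$, for each $r$ in $R'$;
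\item[c)] $z_2\,a\,z_1-\tilde y_a+\tilde\varphi_a$, for each $a\in\cb$, and $\tilde\varphi_w$, for each word $w$ of odd length at least $3$.
\end{itemize}
They go from the sources $(i,0)$ to the sinks $(j,2)$. So their linear span $I$ is an ideal, and $I$ is projective as a right $T$-module. We put $\Lambda=T/I$ and let $e$ be the unit of $U$.

Let $E$ be the $T$-module with $E_{(i,l)}=M_i$ on which $U$ acts as on $Y$, the $z_l$ act by the identity, the arrows coming from $Q'$ act as on $M$, and those coming from the $\mu_w$ act by zero. It is a $\Lambda$-module with $eE=Y$. It is framed because $M_0=k$. An endomorphism of $E$ has the same components in the three layers and defines an endomorphism of $M$. Hence $\End(E)=k$.

\smallskip
{\em 3rd step: We have $\Ext^1_\Lambda(E,E)=0$.} Consider a deformation of the $\Lambda$-module $E$ over $k[\eps]$. The $z_l$ remain invertible, and we use them to identify the three layers. By a), we obtain a representation of $Q''$. By b), its restriction to $Q'$ is a deformation of $M$, which we may assume to be constant. Then the $\mu_w$ act by $\eps\mu$ for some $\mu\in C^+$, and $U$ acts by $Y+\eps\delta$ for some $\delta\in C^1$ with $\partial\delta=0$. The relations c) read
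\[
\delta+\partial^\dagger\mu_2=0,\qquad \partial\mu_p+\partial^\dagger\mu_{p+2}=0\quad(p=2,4,\dots),
\]
where $\mu_p$ is the component of $\mu$ in $C^p$. The kernel of $\partial$ is orthogonal to the image of $\partial^\dagger$, so all the terms vanish separately. Thus $\delta=0$, and each $\mu_p$ is a cocycle orthogonal to all coboundaries. As $\Ext^p_U(Y,Y)=0$ for $p\geq2$, we get $\mu=0$.

\smallskip
{\em 4th step: The self-extensions of $E$ over $T$.} We have the standard exact sequence
\[
0\to T\otimes_{T_0}W\otimes_{T_0}E\to T\otimes_{T_0}E\to E\to0 .
\]
Its first term is projective, and $T$ is projective as a right $T_0$-module. Hence $\Ext_T^p(E,E)=\Ext^p_U(Y,Y)=0$ for $p\geq2$.

Let $\nu$, $\alpha$, $\rho$ be the dimensions of the three terms of the complex associated with $M$ in section~\ref{s:coding}, so that $\nu-\alpha+\rho=1$. Put $c^\pm=\dim C^\pm$. The Euler characteristic of $\Ext^*_{T_0}(E,E)$ is $3\nu+c^+-c^-$, and the space $\Hom_{T_0}(W\otimes_{T_0} E,E)$ has dimension $2(\nu+\alpha+c^+)$. Since $\End(E)=k$, we find
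\begin{equation}\label{count}
\dim\Ext^1_T(E,E)=1-\nu+2\alpha+c^++c^-=(\alpha+c^+)+\rho+c^- .
\end{equation}
Let $H$ be the sum, over all members $r:x\to x'$ of $R$, of the spaces $\Hom_k(E_x,E_{x'})$. The three terms on the right of \eqref{count} are the contributions of a), b) and c) to its dimension. So $\dim\Ext^1_T(E,E)=\dim H$.

\smallskip
{\em 5th step: The conclusion.} Since $I$ is right projective and annihilates $E$, we have a triangle
\[
\Sigma(I\otimes_TE)\to\Lambda\lten_TE\to E\to\Sigma^2(I\otimes_TE).
\]
The $\Lambda$-module $I\otimes_TE$ is supported at sinks, hence projective. We obtain an exact sequence
\[
0\to\Ext^1_\Lambda(E,E)\to\Ext^1_T(E,E)\xrightarrow{\ \theta\ }\Hom_\Lambda(I\otimes_TE,E)\to\Ext^2_\Lambda(E,E)\to\Ext^2_T(E,E)=0
\]
and isomorphisms $\Ext^p_\Lambda(E,E)=\Ext^p_T(E,E)=0$ for $p\geq3$. By the third step, $\theta$ is injective. Its target embeds into $H$, because $R$ spans $I$. By the fourth step, $\theta$ is therefore bijective, and $E$ is exceptional.
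\end{proof}

\section{Exceptional sequences with prescribed endomorphism algebra}\label{s:sequences}

\begin{lemma}\label{onepoint}
Let $\Lambda'$ be a directed $\Q$-algebra and $r\geq1$ an integer. There are a directed $\Q$-algebra $\Lambda''$ and a fully faithful triangle functor $J:\cd(\Lambda')\to\cd(\Lambda'')$ such that:
\begin{itemize}
\item[1)] $J$ takes modules to modules and framed objects to framed objects;
\item[2)] for each complex $Y$ of projective $\Lambda'$-modules concentrated in degrees $0,\dots,r$ and such that $\Hom(Y,\Sigma^pY)=0$ for $p\geq2$, there is a framed exceptional $\Lambda''$-module $E_Y$ with
\[
\Hom^*(E_Y,JX)=0,\qquad \Hom^*(JX,E_Y)\cong\Hom^*(X,Y),
\]
naturally in $X\in\cd(\Lambda')$.
\end{itemize}
\end{lemma}

\begin{proof}
{\em 1st step: From complexes to modules.} Let $K$ be the algebra with quiver $0\to1\to\dots\to r$ and radical square zero, and put $U=\Lambda'\otimes_\Q K$. The $U$-modules are the complexes of $\Lambda'$-modules concentrated in degrees $0,\dots,r$. We write $\widehat Z$ for such a complex $Z$ viewed as a $U$-module. If $Z$ has projective terms, the Koszul bimodule resolution of $K$ shows that $\RHom_U(\widehat Z,\widehat{Z'})$ is the complex
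\[
\bigoplus_i\Hom_{\Lambda'}(Z^i,Z'^{\,i})\to\bigoplus_i\Hom_{\Lambda'}(Z^i,Z'^{\,i+1})\to\cdots ,
\]
that is, the part in non negative degrees of the usual complex of morphisms.

Let $\iota:\cd(\Lambda')\to\cd(U)$ be induced by the exact functor which places a module at the vertex $0$ of $K$. Taking for $Z$ the free module in degree $0$, we see that the right adjoint of $\iota$ sends $\widehat{Z'}$ to $Z'$. Thus $\iota$ is fully faithful and $\Hom^*(\iota X,\widehat Y)=\Hom^*(X,Y)$. Taking $Z=Z'=Y$, we see that $\Ext^p_U(\widehat Y,\widehat Y)=0$ for $p\geq2$. After adding contractible complexes of free modules to $Y$, we may assume that $\widehat Y$ is sincere.

\smallskip
{\em 2nd step: Gluing.} Let $\Lambda$ and $e$ be associated with $U$ by Theorem~\ref{rigidify}, and let $E$ be a framed exceptional module with $eE=\widehat Y$. Put
\[
\Lambda''=\begin{bmatrix}\Lambda&0\\ e\Lambda&U\end{bmatrix}.
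\]
This algebra is directed. Its modules are the triples $(V,X,\psi)$ formed by a $\Lambda$-module $V$, a $U$-module $X$ and a morphism $\psi:eV\to X$. The functors $X\mapsto(0,X,0)$ and $V\mapsto(V,eV,\mathrm{id})$ are exact, and they are left adjoint to the two exact projections. So the adjunctions pass to the derived categories. It follows that $JX=(0,\iota X,0)$ and $E_Y=(E,eE,\mathrm{id})$ have the required properties.
\end{proof}

\begin{proposition}\label{sequences}
For each $m\geq1$, there are a directed $\Q$-algebra $\Lambda_m$ and an integer $r_m$ with the following property. For each directed $k$-algebra $B$ with $m$ simple modules, there is an exceptional sequence $M_1,\dots,M_m$ in $\cd(\Lambda_m)$, with direct sum $M$, such that:
\begin{itemize}
\item[1)] each $M_i$ is framed and has its homology in degrees between $-r_m$ and $r_m$;
\item[2)] $\End(M)^\op\cong B$ and $\Hom(M,\Sigma^pM)=0$ for $p>0$;
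\item[3)] if $B$ has global dimension at most $2$, then also $\Hom(M,\Sigma^pM)=0$ for $p<0$.
\end{itemize}
\end{proposition}

\begin{proof}
We use induction on $m$, starting from $\Lambda_1=\Q$. Order the indecomposable projective $B$-modules $P_1,\dots,P_m$ so that they form an exceptional sequence. Put $P'=P_1\oplus\dots\oplus P_{m-1}$ and $B'=\End(P')^\op$. The algebra $B$ is the one-point extension of $B'$ by the module $L=\Hom(P',P_m)=\rad P_m$. If $B$ has global dimension at most $2$, then so does $B'$, and $L$ has projective dimension at most $1$.

Let $M'_1,\dots,M'_{m-1}$ be the sequence in $\cd(\Lambda_{m-1})$ associated with $B'$, and let $M'$ be its direct sum. A minimal projective presentation of $L$ is the image under $\Hom(M',?)$ of a morphism $X_1\to X_0$ between finite sums of the $M'_i$. Form a triangle
\[
X_1\to X_0\to Y\to\Sigma X_1 .
\]
By 2) for $M'$, we have
\[
\Hom(M',Y)\cong L,\qquad \Hom(M',\Sigma^pY)=0\ \ (p\geq1),\qquad \Hom(Y,\Sigma^pY)=0\ \ (p\geq2).
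\]
In the situation of 3), the map $\Hom(M',X_1)\to\Hom(M',X_0)$ is injective, and we also get $\Hom(M',\Sigma^pY)=0$ for $p<0$.

The homology of $Y$ lies in an interval independent of $B$, and $\Lambda_{m-1}$ has finite global dimension. So, after shifting $Y$ and the $M'_i$ by a fixed amount, we may represent $Y$ by a complex of projectives in degrees $0,\dots,r$, where $r$ does not depend on $B$. Apply Lemma~\ref{onepoint} to $\Lambda_{m-1}$ and $r$. We put $\Lambda_m=\Lambda''$, $M_i=JM'_i$ for $i<m$, and $M_m=E_Y$. The three properties follow from the lemma.
\end{proof}

\section{Completion of exceptional sequences}\label{s:completion}

We will use the following result, due to Seidel--Thomas \cite{ST} for spherical objects of positive dimension. See \cite[\S3]{HKP} for a treatment which includes dimension $0$. Let $\Gamma$ be an algebra of finite global dimension, with Serre functor $D\Gamma\lten_\Gamma\,?$. Let $F$ be an object of $\cd(\Gamma)$ which is isomorphic to its image under the Serre functor and such that $\Hom^*(F,F)=k[x]/(x^2)$ with $x$ of degree $0$. Then there is an autoequivalence $T_F$ of $\cd(\Gamma)$ with triangles
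\[
\Hom^*(F,X)\otimes_kF\to X\to T_FX\to\Sigma\Hom^*(F,X)\otimes_kF .
\]

\begin{theorem}\label{completion}
Let $\Lambda$ be a directed $\Q$-algebra with $l$ simple modules, and let $m\geq1$. There are a finite-dimensional $\Q$-algebra $A$ of finite global dimension, with $A/\rad A\cong\Q^{2lm}$, and a triangle functor $\Phi:\cd(A)\to\cd(\Lambda)$ with the following property. For each exceptional sequence $M_1,\dots,M_m$ of framed objects of $\cd(\Lambda)$, there is a full exceptional sequence $N_1,\dots,N_{2lm}$ in $\cd(A)$ such that:
\begin{itemize}
\item[1)] $\Phi N_i\cong M_i$ for $1\leq i\leq m$;
\item[2)] $\Phi$ is fully faithful on the triangulated subcategory generated by $N_1,\dots,N_m$.
\end{itemize}
\end{theorem}

\begin{proof}
{\em 1st step: A resolution of the trivial extension.} Let $T=\Lambda\oplus D\Lambda$ be the trivial extension, which is a symmetric algebra. Following Auslander \cite{Auslander}, we consider the endomorphism algebra of the right $T$-module $T\oplus\Lambda$:
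\[
\Gamma=\begin{bmatrix}T&D\Lambda\\ \Lambda&\Lambda\end{bmatrix}.
\]
Let $e$ and $f$ be its first and second diagonal idempotents. We have $f\Gamma f=\Lambda$ and $\Gamma/\Gamma f\Gamma=\Lambda$. We write $\overline\Gamma$ for this quotient.

Let $\eta_1,\dots,\eta_l$ be the primitive idempotents of $\Lambda$, ordered so that the $\Lambda\eta_v$ form an exceptional sequence. Put $L_v=\Gamma f\eta_v$ and $\Delta_v=\overline\Gamma\eta_v$. Right multiplication by $1\in f\Gamma e$ gives exact sequences
\[
0\to L_v\to\Gamma e\eta_v\to\Delta_v\to0 .
\]
Hence each $\overline\Gamma$-module has finite projective dimension over $\Gamma$. For any $\Gamma$-module $X$, the complex $\Gamma f\lten_\Lambda fX$ is perfect, and the homology of the cone of its map to $X$ consists of $\overline\Gamma$-modules. So $\Gamma$ has finite global dimension. The same exact sequences, together with $\Hom^*(L_v,\Delta_w)=0$, show that
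\begin{equation}\label{standard}
\Delta_1,\dots,\Delta_l,L_1,\dots,L_l
\end{equation}
is a full exceptional sequence of $\cd(\Gamma)$. The functor $G=\overline\Gamma\lten_\Gamma\,?:\cd(\Gamma)\to\cd(\Lambda)$ annihilates the $L_v$.

\smallskip
{\em 2nd step: Each framed exceptional object $M$ of $\cd(\Lambda)$ is the image under $G$ of a term of a full exceptional sequence of $\cd(\Gamma)$.} Put $F=\Gamma e\lten_\Lambda M$, using the inclusion of $\Lambda$ into $T=e\Gamma e$. Then $GF\cong M$. Since $T$ is symmetric, we have
\[
D(e\Gamma)=D\Hom_T(T\oplus\Lambda,T)\cong T\oplus\Lambda=\Gamma e
\]
as $\Gamma$-$T$-bimodules. So the Serre functor fixes $F$. Moreover,
\[
\Hom^*(F,F)=\Hom^*(M,M)\oplus\Hom^*(M,D\Lambda\lten_\Lambda M).
\]
By Serre duality for $\Lambda$, both summands are one-dimensional and of degree $0$. The second has square zero because $(D\Lambda)^2=0$ in $T$. Thus $T_F$ is an autoequivalence, and it takes \eqref{standard} to a full exceptional sequence.

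Choose $v$ such that $\eta_vM$ has one-dimensional homology. Since $f\Gamma e=\Lambda$, we have $\Hom^*(L_v,F)=H^*(\eta_vM)$. By Serre duality, $\Hom^*(F,L_v)$ is one-dimensional as well. So $T_FL_v$ is the cone of a morphism from a shift of $F$ to $L_v$. Therefore $GT_FL_v$ is a shift of $M$, and it suffices to shift this term back.

\smallskip
{\em 3rd step: The algebra $A$.} Let $A$ be the algebra of upper triangular $m\times m$ matrices with diagonal entries in $\Gamma$ and entries above the diagonal in $\overline\Gamma$. Being triangular with diagonal terms of finite global dimension, it has finite global dimension. Let $e_1,\dots,e_m$ be its diagonal idempotents and put $I_i=Ae_i\lten_\Gamma\,?$. We have
\[
\Hom^*(I_iX,I_jX')=\Hom^*(X,e_iAe_j\lten_\Gamma X').
\]
So the $I_i$ are fully faithful, and this space vanishes for $i>j$. The images of the $I_i$ generate $\cd(A)$.

The row vectors of length $m$ with entries in $\overline\Gamma$ form a $\Lambda$-$A$-bimodule. Let $\Phi$ be the associated derived tensor functor. Then $\Phi I_i\cong G$ for each $i$. For $i<j$, the map
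\begin{equation}\label{compare}
\Hom^*(I_iX,I_jX')\to\Hom^*(GX,GX')
\end{equation}
induced by $\Phi$ is bijective. Indeed, for $X=X'=\Gamma$ it is the identity of $\overline\Gamma$, and the general case follows by d\'evissage.

\smallskip
{\em 4th step: The conclusion.} For each $i$, the second step gives a full exceptional sequence of $\cd(\Gamma)$ with a term $X_i$ such that $GX_i\cong M_i$. Apply $I_i$ to the $i$th sequence and concatenate. We obtain a full exceptional sequence of $\cd(A)$ in which the objects $N_i=I_iX_i$ occur in their natural order.

The map $\Hom^*(N_i,N_j)\to\Hom^*(M_i,M_j)$ is bijective for $i<j$ by \eqref{compare}. For $i=j$ both sides equal $k$, and for $i>j$ both sides vanish. This proves 1) and 2). Finally, by right mutations of the other terms, we move $N_1,\dots,N_m$ to the beginning of the sequence without changing them.
\end{proof}

\section{Application to hearts and simple-minded objects}\label{s:hearts}

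Let $A$ have finite global dimension. A finite family $S_1,\dots,S_n$ of objects of $\cd(A)$ is \emph{simple-minded} if it generates $\cd(A)$ as a triangulated category, $\Hom(S_i,\Sigma^pS_j)=0$ for $p<0$, and $\dim\Hom(S_i,S_j)=\delta_{ij}$. By \cite[\S9]{KN}, such a family is the family of simple objects of the heart of a bounded $t$-structure, and this heart is a length category.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $A$ be the algebra which Theorem~\ref{completion} associates with $\Lambda_m$ and $m$, and let $n$ be its number of simple modules. Let $B$ be given. By Proposition~\ref{sequences} and Theorem~\ref{completion}, there is a full exceptional sequence $N_1,\dots,N_n$ of $\cd(A)$ such that, for $N=N_1\oplus\dots\oplus N_m$, the dg algebra $\widetilde B=\REnd(N)^\op$ has no homology in positive degrees and $H^0\widetilde B\cong B$. Let $\cn$ be the triangulated subcategory generated by $N_1,\dots,N_m$. The functor $\RHom(N,?)$ identifies it with $\per\widetilde B$.

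\smallskip
{\em 1st step: The category $\cn$ has a bounded $t$-structure with heart $\mod B$.} For $i\leq m$, let $S_i$ be the left mutation of $N_i$ through $N_1,\dots,N_{i-1}$, normalized so that $\Hom^*(N_i,S_i)=k$ lies in degree $0$. We have $\Hom^*(N_j,S_i)=0$ for $j\leq m$, $j\neq i$. Thus the $S_i$ correspond to the simple $B$-modules, viewed as dg $\widetilde B$-modules. Since they generate $\cn$, the category $\per\widetilde B$ consists of all dg modules with finite-dimensional total homology. Its canonical $t$-structure is bounded, with heart $\mod H^0\widetilde B$, cf.\ \cite[\S7]{KN}. This heart is the closure under extensions of $S_1,\dots,S_m$.

\smallskip
{\em 2nd step: A simple-minded family.} For $j=m+1,\dots,n$ in turn, put $S_j=\Sigma^{-p_j}N_j$, with $p_j$ so large that
\[
\Hom(S_i,\Sigma^pS_j)=0\quad\text{for all } i<j \text{ and all } p\leq1 .
\]
For these $j$, the object $S_j$ is exceptional and $\Hom^*(S_j,S_i)=0$ for $i<j$. So $S_1,\dots,S_n$ is simple-minded. The associated heart is its closure under extensions. For $j>m$, there are no extensions in either direction between $S_j$ and any $S_i$. Hence the heart is the product of $\mod B$ and of $n-m$ copies of $\mod k$. This proves 1).

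\smallskip
{\em 3rd step: Global dimension at most $2$.} In this case, the homology of $\widetilde B$ is concentrated in degree $0$ by part~3) of Proposition~\ref{sequences}. So $\cn$ is equivalent to $\per B=\cd^b(\mod B)$, which proves 2).
\end{proof}

\begin{corollary}\label{variety}
For each $m$, there is a smooth projective variety $X$ over $\Q$ such that $\cd^b(\opname{coh}X_k)$ contains $\cd^b(\mod B)$ as an admissible subcategory for every directed $k$-algebra $B$ of global dimension at most $2$ with $m$ simple modules. In particular, there is one such variety for which $\cd^b(\opname{coh}X_k)$ contains the derived categories of all smooth cubic surfaces over $k$.
\end{corollary}

\begin{proof}
By \cite{Orlov}, each directed algebra is the endomorphism algebra of a vector bundle without higher self-extensions on a smooth projective variety over the same field. This gives $X$ and a fully faithful functor $\cd(\Lambda_m)\to\cd^b(\opname{coh}X_k)$. Now apply Proposition~\ref{sequences}, and recall that a subcategory generated by an exceptional sequence is admissible \cite{Bondal}.

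By \cite{KarpovNogin}, a smooth cubic surface has a full strong exceptional sequence of length $9$ made up of three blocks of mutually orthogonal sheaves. Its endomorphism algebra is directed and its quiver has no path of length $3$, so its global dimension is at most $2$.
\end{proof}

\begin{remark}
The number of simples of a length heart equals the rank of the Grothendieck group, so $A$ has to depend on $m$.

The theorem has no analogue over an uncountable algebraically closed field. Indeed, a complex of projectives without self-extensions of degree $1$ has an open orbit in the variety of complexes with the same terms, cf.\ \cite{HS}. So a finite-dimensional algebra has only countably many silting objects and, by \cite{KY}, only countably many length hearts. On the other hand, over such a field there are uncountably many directed algebras with three simple modules.
\end{remark}

\begin{nonexample}
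The word `directed' cannot be omitted from the theorem. Let $A$ have finite global dimension and $n$ simple modules, and let $\mod C$ be a length heart of $\cd(A)$. By \cite{KY}, we may take for $C$ the zeroth homology of a non positive dg algebra derived equivalent to $A\otimes_\Q k$. Hence $C/[C,C]$ is the zeroth Hochschild homology of $A\otimes_\Q k$, which has dimension $n$ by \cite{Lenzing}, cf.\ \cite{Keller}. As $C$ has $n$ simple modules, its radical is contained in $[C,C]$. So $k[x]/(x^2)$ is never a factor of $C$.
\end{nonexample}

\begin{remark}
If $B$ has global dimension at least $3$, our dg algebra $\widetilde B$ may have homology in negative degrees. To remove it by the same induction, one would need Theorem~\ref{rigidify} for modules with higher self-extensions. We leave this open.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AI}
T.~Aihara and O.~Iyama.
\newblock Silting mutation in triangulated categories.
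\newblock {\em J. Lond. Math. Soc.}, 85:633--668, 2012.

\bibitem{Auslander}
M.~Auslander.
\newblock {\em Representation dimension of Artin algebras}.
\newblock Queen Mary College Mathematics Notes, 1971.

\bibitem{Bondal}
A.~I. Bondal.
\newblock Representations of associative algebras and coherent sheaves.
\newblock {\em Math. USSR-Izv.}, 34:23--42, 1990.

\bibitem{CHS}
W.~Chang, F.~Haiden, and S.~Schroll.
\newblock Braid group actions on branched coverings and full exceptional sequences.
\newblock arXiv:2301.04398.

\bibitem{Higman}
G.~Higman.
\newblock Subgroups of finitely presented groups.
\newblock {\em Proc. Roy. Soc. London Ser. A}, 262:455--475, 1961.

\bibitem{HKP}
A.~Hochenegger, M.~Kalck, and D.~Ploog.
\newblock Spherical subcategories in algebraic geometry.
\newblock {\em Math. Nachr.}, 289:1450--1465, 2016.

\bibitem{HS}
B.~Huisgen-Zimmermann and M.~Saor\'in.
\newblock Geometry of chain complexes and outer automorphisms under derived equivalence.
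\newblock {\em Trans. Amer. Math. Soc.}, 353:4757--4777, 2001.

\bibitem{KarpovNogin}
B.~V. Karpov and D.~Yu. Nogin.
\newblock Three-block exceptional collections over del Pezzo surfaces.
\newblock {\em Izv. Math.}, 62:429--463, 1998.

\bibitem{Keller}
B.~Keller.
\newblock Invariance and localization for cyclic homology of DG algebras.
\newblock {\em J. Pure Appl. Algebra}, 123:223--273, 1998.

\bibitem{KN}
B.~Keller and P.~Nicol\'as.
\newblock Weight structures and simple dg modules for positive dg algebras.
\newblock {\em Int. Math. Res. Not.}, 2013(5):1028--1078. Section numbers refer to the arXiv version.

\bibitem{KY}
S.~Koenig and D.~Yang.
\newblock Silting objects, simple-minded collections, $t$-structures and co-$t$-structures for finite-dimensional algebras.
\newblock {\em Doc. Math.}, 19:403--438, 2014.

\bibitem{Krah}
J.~Krah.
\newblock A phantom on a rational surface.
\newblock {\em Invent. Math.}, 235:1009--1018, 2024.

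\bibitem{Lenzing}
H.~Lenzing.
\newblock Nilpotente Elemente in Ringen von endlicher globaler Dimension.
\newblock {\em Math. Z.}, 108:313--324, 1969.

\bibitem{Mnev}
N.~E. Mn\"ev.
\newblock The universality theorems on the classification problem of configuration varieties and convex polytopes varieties.
\newblock In {\em Topology and geometry -- Rohlin Seminar}, Lecture Notes in Math. 1346, pages 527--543. Springer, 1988.

\bibitem{NRS}
A.~Neeman, A.~Ranicki, and A.~Schofield.
\newblock Representations of algebras as universal localizations.
\newblock {\em Math. Proc. Cambridge Philos. Soc.}, 136:105--117, 2004.

\bibitem{Nordskova}
A.~Nordskova.
\newblock Disconnected $\mathrm{Stab}(X)$ and infinitely many braid group orbits.
\newblock arXiv:2607.25391.

\bibitem{Orlov}
D.~Orlov.
\newblock Geometric realizations of quiver algebras.
\newblock {\em Proc. Steklov Inst. Math.}, 290:70--83, 2015.

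\bibitem{ST}
P.~Seidel and R.~Thomas.
\newblock Braid group actions on derived categories of coherent sheaves.
\newblock {\em Duke Math. J.}, 108:37--108, 2001.

\end{thebibliography}
\end{document}
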